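\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\yphi}{Y^\varphi}
\newcommand{\ty}{\TT_{\yphi}}
\newcommand{\oy}{\OO_{\yphi}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On Exel-Pardo correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the existence and the cohomology invariance of the
B\'edos-Kaliszewski-Quigg correspondence, for any cocycle for an action of a
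locally compact group on a topological graph, from a single change of
variables. The argument also supplies a modular factor that is missing from the
original formula. In the discrete case, three relations then give the universal
properties and the isomorphism with the correspondence of Exel and Pardo.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group acting on a graph $E$, and let
$\varphi\colon G\times E^1\to G$ be a cocycle. For $G$ countable and discrete
and $E$ finite without sources, Exel and Pardo \cite{EP} built from these data
a $C^*$-algebra $\OO_{G,E}$, together with a correspondence that models it.
The main result of B\'edos, Kaliszewski and Quigg \cite{BKQ} extends the
construction to locally compact groups and topological graphs. It says that
$\varphi$ determines a covariant representation on the crossed product $Y$ of
the graph correspondence, and hence a correspondence $\yphi$ over
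$C_0(E^0)\rtimes G$ \cite[Proposition~3.5]{BKQ}. Three theorems accompany it.
The correspondence $\yphi$ depends only on the cohomology class of $\varphi$;
in the discrete case its Toeplitz algebra has the expected presentation; and in
that case it is isomorphic to the correspondence of Exel and Pardo
\cite[Theorems~4.8, 5.2 and~6.1]{BKQ}. We give a short proof of all four
results, with no additional hypothesis on $G$, $E$ or $\varphi$.

The idea is to let one group $\Gamma$ of homeomorphisms of $E^1\times G$ act on
$Y$ before any cocycle is chosen. A cocycle is then a homomorphism
$G\to\Gamma$, and cohomologous cocycles are conjugate homomorphisms. The only
real work is to find how $\Gamma$ transforms the integral that defines the inner
product, and this takes nothing beyond Haar measure and Fubini's theorem. That
one formula replaces the five computations of inner products and module actions
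in the proofs of \cite[Proposition~3.5 and Theorem~4.8]{BKQ}. A one-line
estimate replaces \cite[Lemmas~3.1 and~3.2]{BKQ}. In the discrete case we read
everything off from three relations.

Two points in \cite{BKQ} need correction. First, the operators defined there
are not always unitary: the proof treats as a left translation a substitution
whose translating element depends on the variable of integration. We insert the
missing Jacobian, and we show that it equals $1$ exactly when the original
operators are unitary. Thus we prove the printed statement whenever it is true,
and the corrected statement always. Second, $\OO_{G,E}$ is a relative
Cuntz-Pimsner algebra of $\yphi$, and it can differ from Katsura's algebra
$\oy$ when the left action is not injective.

Several ingredients are borrowed. Encoding a cocycle by commuting actions on
$E^1\times G$, or by a homomorphism into a wreath product, is standard for
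self-similar groups \cite{Nek}. Antunes, Ko and Meyer \cite{AKM} develop the
first viewpoint for \'etale groupoids, which covers discrete $G$, and they
interpret cohomology as a change of coordinates in their Section~4. Their
theory does not apply to nondiscrete $G$. Normalizing by the square root of a
Radon-Nikodym derivative goes back to Mackey, and Holkar \cite{Hol,Hol2} uses
it for correspondences between groupoids with Haar systems and for their
isomorphisms. There a continuous derivative is part of the hypotheses, whereas
here its existence is what must be proved. We have not found that step
(Lemma~\ref{change}) in the literature, although it is related to Renault's
decomposition of a Haar system along the isotropy groups \cite{Ren}. The
relative Cuntz-Pimsner algebras that we use appear in \cite{AKM,Mey}. Our
proofs do not depend on the works cited in this paragraph, nor on any result
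of \cite{BKQ}.

Section~\ref{prelim} contains two facts on Haar measure and the definition of
$Y$. We construct $\yphi$ in Section~\ref{cocycles} and prove cohomology
invariance in Section~\ref{cohomology}. Sections~\ref{generators}
and~\ref{epcorr} treat the discrete case. The examples in
Section~\ref{examples} show that both corrections are necessary.

\section{Preliminaries}\label{prelim}

Let $G$ be a locally compact group. Haar measures $\mu$ are left invariant, and
modular functions satisfy $\mu(Uk)=\Delta(k)\mu(U)$. For a closed subgroup $H$,
the quotient $\chi_H=\Delta_G/\Delta_H$ is a continuous homomorphism
$H\to(0,\infty)$, and
\begin{equation}\label{conj}
\chi_{gHg\inv}(gkg\inv)=\chi_H(k)\qquad(g\in G,\ k\in H).
\end{equation}
Both parts of the next lemma are classical. The first is the usual step towards
Weil's integration formula \cite[Section~2.6]{Fol}.

\begin{lem}\label{haar}
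\begin{enumerate}
\item If $F\in C_c(G)$ and $\int_HF(hk)\chi_H(k)\,dk=0$ for all $h\in G$, then
$\int_GF(h)\,dh=0$.
\item If $(H_i)$ is a net of closed subgroups, $k_i\in H_i$ and $k_i\to1$, then
$\chi_{H_i}(k_i)\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $0\le b\in C_c(G)$ positive on $\supp F$. The continuous function
$b'(h)=\int_Hb(hk)\,dk$ has a lower bound $m>0$ on $\supp F$, so
$\beta=b/\max(b',m)$ satisfies $\int_H\beta(hk)\,dk=1$ for $h\in\supp F$.
By Fubini's theorem,
\begin{align*}
0&=\int_H\int_G\beta(h)F(hk)\chi_H(k)\,dh\,dk\\
&=\int_GF(h)\int_H\beta(hk\inv)\Delta_H(k)\inv\,dk\,dh=\int_GF(h)\,dh.
\end{align*}

(ii) Let $K$ be a compact symmetric neighborhood of $1$, put $U=K^2$, and cover
$U^2$ by $m$ left translates of $K$. Let $\mu$ be a Haar measure of any closed
subgroup $H$, viewed as a measure on $G$. If $gK$ contains some $h\in H$ then
$gK\subset hU$, so $\mu(gK)\le\mu(U)$ for every $g$. Hence
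$\Delta_H(k)=\mu(Uk)/\mu(U)\le m$ for $k\in H\cap U$. For each $n$ we eventually
have $k_i^{\pm n}\in U$, and then $m^{-1/n}\le\Delta_{H_i}(k_i)\le m^{1/n}$.
Since also $\Delta_G(k_i)\to1$, we are done.
\end{proof}

Let $E=(E^0,E^1,r,s)$ be a topological graph: $E^0$ and $E^1$ are locally
compact Hausdorff spaces, $r,s\colon E^1\to E^0$ are continuous, and $s$ is a
local homeomorphism. Let $G$ act continuously on both spaces so that $r$ and
$s$ are equivariant. We write $G_v$ for the stabilizer of $v\in E^0$ and
$\chi_v$ for $\chi_{G_v}$. Put
\[
A=C_0(E^0),\quad \alpha_g(a)(v)=a(g\inv v),\quad B=A\rtimes_\alpha G,\quad
Z=E^1\times G.
\]

For $v\in E^0$ let $Z_v=\{(e,h)\in Z:s(e)=hv\}$. The projection $Z_v\to G$ is a
pullback of $s$, hence a local homeomorphism. By a partition of unity, summation
over the fibers of a local homeomorphism preserves continuity and compactness of
support. So we may define
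\[
\lambda_v(f)=\int_G\sum_{s(e)=hv}f(e,h)\,dh
\]
whenever $f$ restricts to an element of $C_c(Z_v)$. The same remark applied to
$s\times\id_G$ shows that $v\mapsto\lambda_v(f)$ is continuous for $f\in C_c(Z)$.
Note that $\lambda_{s(e)}(f)>0$ if $f\ge0$ and $f(e,1)>0$.

Our starting point, as in \cite{BKQ}, is the crossed product of the graph
correspondence by $G$ (\cite[Proposition~5.4]{DKQ} and
\cite[Proposition~3.5]{EKQR}), which involves no cocycle. It is the Hilbert
$B$-module $Y$ obtained by completing $C_c(Z)$ with the operations
\begin{align}
(\xi b)(e,g)&=\int_G\xi(e,h)\,b(h\inv s(e),h\inv g)\,dh,\notag\\
\ip\xi\eta(v,g)&=\lambda_v(\overline\xi\,\eta^g),
\qquad\text{where }\eta^g(e,h)=\eta(e,hg).\label{inner}
\end{align}
Here $b$ and $\ip\xi\eta$ lie in $C_c(E^0\times G)\subset B$. The module comes
with the nondegenerate homomorphism $\pi\colon A\to\LL(Y)$ given by
$(\pi(a)\xi)(e,h)=a(r(e))\xi(e,h)$.

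If $\xi,\omega\in C_c(Z)$ and $|\xi|\le\varepsilon\omega$ with $\varepsilon>0$,
then $|\ip\xi\xi|\le\varepsilon^2\ip\omega\omega$ pointwise, so
\begin{equation}\label{estimate}
\|\xi\|_Y^2\le\varepsilon^2\,\|\ip\omega\omega\|_{L^1(G,A)}.
\end{equation}

\section{Cocycles for graph actions}\label{cocycles}

Let $\Gamma$ be the set of pairs $\gamma=(t,c)$, where $t\in G$ and
$c\colon E^1\to G$ is a continuous map with $c(e)s(e)=ts(e)$ for all $e$. It is
a group under
\[
(t,c)(t',c')=\bigl(tt',\ e\mapsto c(t'e)c'(e)\bigr),
\]
the inverse of $(t,c)$ being $(t\inv,\,e\mapsto c(t\inv e)\inv)$. It acts on $Z$
by the homeomorphisms
\[
T_\gamma(e,h)=(te,c(e)h),
\]
which preserve each $Z_v$ and commute with right translation of $h$. Put
\[
\rho_\gamma(e)=\chi_{s(e)}\bigl(t\inv c(e)\bigr).
\]
We also regard $\rho_\gamma$ as a function on $Z$, constant in the second
variable. For $\gamma'=(t',c')$, the factorization
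\[
(tt')\inv c(t'e)c'(e)
=\bigl(t'^{-1}[t\inv c(t'e)]t'\bigr)\bigl(t'^{-1}c'(e)\bigr)
\]
and \eqref{conj} give the chain rule
\begin{equation}\label{chain}
\rho_{\gamma\gamma'}=(\rho_\gamma\circ T_{\gamma'})\,\rho_{\gamma'}.
\end{equation}

\begin{lem}\label{change}
For every $\gamma\in\Gamma$ the function $\rho_\gamma$ is continuous, and
\begin{equation}\label{cov}
\lambda_v\bigl(\rho_\gamma\cdot(f\circ T_\gamma)\bigr)=\lambda_v(f)
\qquad(v\in E^0,\ f\in C_c(Z)).
\end{equation}
\end{lem}

\begin{proof}
The map $(e,h)\mapsto(te,th)$ preserves $\lambda_v$, by left invariance. Since
$(t,c)=(t,t)(1,t\inv c)$, we may therefore assume that $t=1$. We drop the
subscript $\gamma$.

Fix $v$. For $(e,h)\in Z_v$ the element $\kappa=h\inv c(e)h$ lies in $G_v$, and
$\rho(e)=\chi_v(\kappa)$ by \eqref{conj}. In particular $\rho$ is continuous on
$Z_v$, so
\[
F(h)=\sum_{s(e)=hv}\bigl(\rho(e)f(e,c(e)h)-f(e,h)\bigr)
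\]
defines an element of $C_c(G)$. Replacing $h$ by $hk$ with $k\in G_v$ does not
change the index set. Thus $\int_{G_v}F(hk)\chi_v(k)\,dk$ is a finite sum of terms
\[
\int_{G_v}f(e,h\kappa k)\chi_v(\kappa k)\,dk-\int_{G_v}f(e,hk)\chi_v(k)\,dk,
\]
and each of them vanishes by left invariance on $G_v$. Now Lemma~\ref{haar}(i)
gives \eqref{cov}.

For continuity, fix $e_0\in E^1$ and $q>1$. By \eqref{conj} and
Lemma~\ref{haar}(ii),
\[
\rho(he)/\rho(e)=\chi_{s(e)}\bigl(h\inv c(he)h\,c(e)\inv\bigr)\to1
\quad\text{as }(e,h)\to(e_0,1).
\]
Choose an open neighborhood $O\times N$ of $(e_0,1)$ on which this ratio lies in
$[q\inv,q]$, so small that $s$ is injective on $NO$. Take
$0\le f\in C_c(O\times N)$ with $f(e_0,1)>0$. By \eqref{cov},
\[
Q(e):=\frac{\lambda_{s(e)}(\rho f)}{\lambda_{s(e)}(f)}
=\frac{\lambda_{s(e)}(f\circ T\inv)}{\lambda_{s(e)}(f)},
\]
so $Q$ is defined and continuous near $e_0$. For $e\in O$, injectivity of $s$
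shows that every point of $Z_{s(e)}\cap(O\times N)$ has the form $(he,h)$. Hence
$Q(e)$ is an average of values $\rho(he)$ with $h\in N$, and so
$Q(e)/\rho(e)\in[q\inv,q]$. It follows that
\[
\limsup_{e\to e_0}|\log\rho(e)-\log\rho(e_0)|\le2\log q,
\]
and we let $q\to1$.
\end{proof}

\begin{prop}\label{W}
The formula $W_\gamma\xi=(\rho_\gamma^{-1/2}\xi)\circ T_\gamma\inv$, for
$\xi\in C_c(Z)$, defines a homomorphism $W$ from $\Gamma$ to the unitary group of
$\LL(Y)$. For $\gamma=(t,c)$ and $a\in A$ we have
$W_\gamma\pi(a)=\pi(\alpha_t(a))W_\gamma$.
\end{prop}

\begin{proof}
By Lemma~\ref{change} and \eqref{chain}, $W$ is a linear action of $\Gamma$ on
$C_c(Z)$. The function $f=\overline{W_\gamma\xi}\,(W_\gamma\eta)^g$ satisfies
$\rho_\gamma\cdot(f\circ T_\gamma)=\overline\xi\,\eta^g$, so \eqref{inner} and
\eqref{cov} give $\ip{W_\gamma\xi}{W_\gamma\eta}=\ip\xi\eta$. Thus $W_\gamma$
extends to $Y$, and its inverse $W_{\gamma\inv}$ is an adjoint for it. A map with
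an adjoint is automatically $B$-linear. The last assertion holds because
$\alpha_t(a)(r(te))=a(r(e))$.
\end{proof}

\begin{defn}[{\cite[Definition~3.3]{BKQ}}]
A \emph{cocycle} for the action of $G$ on $E$ is a continuous map
$\varphi\colon G\times E^1\to G$ such that, for all $g,h\in G$ and $e\in E^1$,
\[
\varphi(gh,e)=\varphi(g,he)\varphi(h,e)\quad\text{and}\quad
\varphi(g,e)s(e)=gs(e).
\]
\end{defn}

These two identities say exactly that $\hat\varphi(g)=(g,\varphi(g,\cdot))$
defines a homomorphism $\hat\varphi\colon G\to\Gamma$. Put
\[
\rho_\varphi(g,e)=\rho_{\hat\varphi(g)}(e)
=\frac{\Delta_G}{\Delta_{G_{s(e)}}}\bigl(g\inv\varphi(g,e)\bigr).
\]

\begin{thm}\label{main}
Let $\varphi$ be a cocycle for an action of a locally compact group $G$ on a
topological graph $E$.
\begin{enumerate}
\item The formula
\begin{equation}\label{V}
(V_g\xi)(e,h)=\rho_\varphi(g\inv,e)^{1/2}\,
\xi\bigl(g\inv e,\varphi(g\inv,e)h\bigr)
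\end{equation}
defines a strongly continuous unitary representation $V$ of $G$ on $Y$, and
$(\pi,V)$ is a covariant representation of $(A,G,\alpha)$.
\item Let $V^0_g$ be the operator of \cite{BKQ}, given by \eqref{V} without the
scalar factor. Then all the $V^0_g$ extend to unitaries if and only if
$\rho_\varphi\equiv1$, in which case $V^0=V$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \eqref{chain} we have $V=W\circ\hat\varphi$, so Proposition~\ref{W} gives
everything except strong continuity. The function $\rho_\varphi$ is jointly
continuous. Indeed, it is the function that Lemma~\ref{change} attaches to the
pair $(1,\,(g,e)\mapsto g\inv\varphi(g,e))$ for the graph
$(G\times E^0,G\times E^1,\id\times r,\id\times s)$, on which $G$ acts in the
second coordinate only. Hence $(g,z)\mapsto(V_g\xi)(z)$ is continuous for
$\xi\in C_c(Z)$. For $g$ in a compact neighborhood $C$ of $1$, the support of
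$V_g\xi$ lies in the compact set
$\{T_{\hat\varphi(g)}z:g\in C,\ z\in\supp\xi\}$. So $V_g\xi\to\xi$ uniformly as
$g\to1$, and then in norm by \eqref{estimate}. This suffices, as the $V_g$ are
unitary and $C_c(Z)$ is dense.

(ii) By \eqref{cov},
\[
\ip{V^0_g\xi}{V^0_g\xi}(v,1)=\lambda_v\bigl(\rho_{\hat\varphi(g)}|\xi|^2\bigr).
\]
If $\rho_\varphi(g,e)\ne1$, take $v=s(e)$ and a function $\xi$ with
$\xi(e,1)\ne0$ and sufficiently small support. Then the right side differs from
$\lambda_v(|\xi|^2)=\ip\xi\xi(v,1)$. The converse is contained in (i).
\end{proof}

\begin{defn}
We write $\yphi$ for the $B$-correspondence consisting of $Y$ and the
nondegenerate left action $\ell=\pi\times V\colon B\to\LL(Y)$.
\end{defn}

\begin{rem}\label{easy}
All the $\chi_v$ are trivial if $G$ is discrete or abelian, or if each vertex
stabilizer is open or compact. In these cases $V=V^0$, and neither
Lemma~\ref{haar}(ii) nor the continuity argument in Lemma~\ref{change} is needed.
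For discrete $G$ both lemmas can be omitted altogether, since $\lambda_v$ is
counting measure on $Z_v$ and $T_\gamma$ permutes $Z_v$.
\end{rem}

\section{Cohomology for graph cocycles}\label{cohomology}

Two cocycles $\varphi$ and $\varphi'$ are \emph{cohomologous} if some continuous
$\psi\colon E^1\to G$ satisfies $\psi(e)s(e)=s(e)$ and
$\varphi'(g,e)=\psi(ge)\varphi(g,e)\psi(e)\inv$ for all $g$ and $e$.

\begin{thm}\label{coho}
Cohomologous cocycles $\varphi$ and $\varphi'$ give isomorphic
$B$-correspondences $\yphi$ and $Y^{\varphi'}$.
\end{thm}

\begin{proof}
The conditions on $\psi$ say that $\gamma=(1,\psi)$ belongs to $\Gamma$ and that
$\hat\varphi'(g)=\gamma\hat\varphi(g)\gamma\inv$. By Proposition~\ref{W}, the
unitary $W_\gamma$ commutes with $\pi$ and intertwines $W\circ\hat\varphi$ with
$W\circ\hat\varphi'$. It therefore intertwines the integrated forms.
\end{proof}

By Theorem~\ref{main}(ii), this proves \cite[Theorem~4.8]{BKQ} as printed
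whenever the two correspondences in that statement are defined. The
construction is natural for equivariant isomorphisms of graphs, so we may also
compare cocycles across such an isomorphism, as in \cite[Corollary~4.9]{BKQ}.

\section{Generators and relations}\label{generators}

In this section and the next, $G$, $E^0$ and $E^1$ are discrete. Let $p_v\in B$
and $u_g\in M(B)$ be the canonical projections and unitaries, so that
$u_gp_v=p_{gv}u_g$. Let $x_e\in\yphi$ be the characteristic function of $(e,1)$.
Then $x_eu_g$ is the characteristic function of $(e,g)$, so the subspaces $x_eB$
span a dense subspace of $\yphi$. The definitions give
\begin{equation}\label{three}
\ip{x_e}{x_f}=\delta_{e,f}\,p_{s(e)},\qquad
p_v\cdot x_e=\delta_{v,r(e)}\,x_e,\qquad
u_g\cdot x_e=x_{ge}u_{\varphi(g,e)}.
\end{equation}
In particular $x_e=x_ep_{s(e)}$. Exel and Pardo use generators of this kind for
their own module in \cite[Section~10]{EP}.

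We recall some terminology from \cite{Kat,MS}. A \emph{Toeplitz representation}
of $\yphi$ in a $C^*$-algebra $D$ consists of a linear map
$\tau\colon\yphi\to D$ and a homomorphism $\zeta\colon B\to D$ with
$\tau(\xi)^*\tau(\eta)=\zeta(\ip\xi\eta)$ and
$\zeta(b)\tau(\xi)=\tau(b\cdot\xi)$. It satisfies $\tau(\xi b)=\tau(\xi)\zeta(b)$
and induces a homomorphism $\tau^{(1)}$ on $\KK(Y)$ with
$\tau^{(1)}(\theta_{\xi,\eta})=\tau(\xi)\tau(\eta)^*$. The algebra $\ty$ is
generated by the universal such pair $(t_Y,t_B)$. For an ideal
$I\subset\ell\inv(\KK(Y))$, the \emph{relative Cuntz-Pimsner algebra}
$\OO(I,\yphi)$ is the quotient of $\ty$ by the relations
$t_B(b)=t_Y^{(1)}(\ell(b))$ for $b\in I$. Katsura's algebra $\oy$ is the one
for the ideal
\[
J=\ell\inv(\KK(Y))\cap(\ker\ell)^\perp.
\]

\begin{defn}
A \emph{representation} of $(E,G,\varphi)$ in $D$ consists of mutually orthogonal
projections $P_v\in D$, elements $S_e\in D$ and a unitary representation $U$ of
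$G$ in $M(D)$, such that
\begin{align*}
S_e^*S_f&=\delta_{e,f}P_{s(e)},& P_{r(e)}S_e&=S_e,\\
U_gP_v&=P_{gv}U_g,& U_gS_e&=S_{ge}U_{\varphi(g,e)},
\end{align*}
and the elements $P_vU_g$ and $S_eU_g$ generate $D$. It is a
\emph{CK-representation} if in addition $P_v=\sum_{r(e)=v}S_eS_e^*$ for every $v$
in $R=\{v\in E^0:0<|r\inv(v)|<\infty\}$.
\end{defn}

This is \cite[Definition~5.1]{BKQ}, with the relations of a Toeplitz $E$-family
written out.

\begin{thm}\label{toeplitz}
The elements $t_B(p_v)$, $t_Y(x_e)$ and $\overline{t_B}(u_g)$ form a
representation of $(E,G,\varphi)$ in $\ty$. For every representation
$\{P_v,S_e,U_g\}$ in $D$ there is a unique surjective homomorphism
$\Phi\colon\ty\to D$ whose extension to multipliers sends these elements to
$P_v$, $S_e$ and $U_g$.
\end{thm}

\begin{proof}
Since $\ell$ is nondegenerate, so is $t_B$, and its extension $\overline{t_B}$ to
$M(B)$ exists. The first assertion follows from \eqref{three}, because the
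$p_vu_g$ and the $x_eu_g$ span dense subspaces of $B$ and $Y$. It implies that
$\Phi$ is unique.

The universal property of the crossed product gives $\zeta\colon B\to D$ with
$\zeta(p_vu_g)=P_vU_g$, and then $U_g\zeta(b)=\zeta(u_gb)$. On finite sums put
\[
\tau\Bigl(\sum_ex_eb_e\Bigr)=\sum_eS_e\zeta(b_e).
\]
The $S_e$ obey the same three relations as the $x_e$ in \eqref{three}. The first
gives $\tau(\xi)^*\tau(\eta)=\zeta(\ip\xi\eta)$, so $\tau$ is well defined and
extends contractively to $\yphi$. The other two give
$\zeta(b)\tau(\xi)=\tau(b\cdot\xi)$ for $b=p_vu_g$, and hence for all $b$. Let
$\Phi$ be the homomorphism induced by $(\tau,\zeta)$. It sends $t_B(p_v)$ to
$P_v$ and $t_Y(x_e)$ to $S_e$, and its range contains the generators of $D$.
Consequently $\zeta=\Phi\circ t_B$ is nondegenerate, and
$U_g\zeta(b)=\zeta(u_gb)$ shows that $\overline\Phi(\overline{t_B}(u_g))=U_g$.
\end{proof}

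As $R$ is $G$-invariant, the closed span $I$ of the $p_vB$ with $v\in R$ is an
ideal of $B$.

\begin{cor}\label{ck}
\begin{enumerate}
\item We have $\ell(I)\subset\KK(Y)$, and $\OO(I,\yphi)$ is universal for
CK-representations of $(E,G,\varphi)$.
\item Suppose that every $r\inv(v)$ is finite. Then $J\subset I$, so for every
CK-representation the map $\Phi$ of Theorem~\ref{toeplitz} factors through
$\oy$. If moreover $\ell$ is injective on $I$, then $\oy=\OO(I,\yphi)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $v\in R$, evaluation at the $x_f$ shows that
$\ell(p_v)=\sum_{r(e)=v}\theta_{x_e,x_e}$. So $\ell(I)\subset\KK(Y)$, and in the
notation of the last proof,
\[
\zeta(p_vb)-\tau^{(1)}(\ell(p_vb))
=\Bigl(P_v-\sum_{r(e)=v}S_eS_e^*\Bigr)\zeta(b)\qquad(b\in B).
\]
Thus the CK relations imply the relations defining $\OO(I,\yphi)$. Taking
$b=p_v$ gives the converse.

(ii) If $v\notin R$, then $r\inv(v)$ is empty, so $\ell(p_v)=0$ and $p_vJ=0$.
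Every $b\in B$ equals $\sum_vp_vb$, whence $J\subset I$. If $I\cap\ker\ell=0$,
then $I\subset(\ker\ell)^\perp$, and so $I\subset J$ as well.
\end{proof}

The factorization in (ii) is the statement of \cite[Corollary~5.4]{BKQ}.

\section{The Exel-Pardo correspondence}\label{epcorr}

The correspondence of \cite[Section~10]{EP} is the Hilbert $B$-module
$M=\bigoplus_{e\in E^1}p_{s(e)}B$, with left action determined by
\[
(p_v\cdot m)_e=\delta_{v,r(e)}\,m_e,\qquad
(u_g\cdot m)_{ge}=p_{s(ge)}u_{\varphi(g,e)}m_e.
\]

\begin{thm}
The $B$-correspondences $\yphi$ and $M$ are isomorphic.
\end{thm}

\begin{proof}
Let $y_e\in M$ have entry $p_{s(e)}$ at $e$ and $0$ elsewhere. The subspaces
$y_eB$ span a dense subspace of $M$, and the $y_e$ satisfy \eqref{three}; the
third relation holds because
$u_{\varphi(g,e)}p_{s(e)}=p_{s(ge)}u_{\varphi(g,e)}$. By the first relation,
$\sum x_eb_e\mapsto\sum y_eb_e$ extends to a unitary $\yphi\to M$. By the other
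two, this unitary intertwines the left actions.
\end{proof}

\begin{cor}\label{epalg}
If $E$ is finite and has no sources, then $\OO_{G,E}\cong\OO(B,\yphi)$. If also
$\ell$ is injective, then $\OO_{G,E}\cong\oy$.
\end{cor}

\begin{proof}
By \cite[Definition~3.2]{EP}, $\OO_{G,E}$ is the universal algebra for
CK-representations, with unit $\sum_vP_v$. Here $R=E^0$ and $I=B$, so
Corollary~\ref{ck} applies.
\end{proof}

\section{Examples}\label{examples}

\subsection{}
Let $G$ be the group of maps $(a,b)\colon x\mapsto ax+b$ of $\mathbb R$ with
$a>0$. Its Haar measure is $a^{-2}\,da\,db$, and $\Delta_G(a,b)=a\inv$. It acts on
the graph with $E^0=E^1=\mathbb R$ and $r=s=\id$. Let $\varphi(g,e)$ be the
translation by $ge-e$, which is a cocycle. The set $Z_0$ consists of the points
$(b,(a,b))$. For $g=(2,0)$ we get
\[
\ip{V^0_g\xi}{V^0_g\xi}(0,1)
=\iint\bigl|\xi\bigl(\tfrac b2,(a,\tfrac b2)\bigr)\bigr|^2\,\frac{da\,db}{a^2}
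=2\,\ip\xi\xi(0,1).
\]
So $V^0_g$ is not unitary, and \cite[Proposition~3.5]{BKQ} fails as printed.
The stabilizers are abelian, so $\rho_\varphi((a,b),e)=a$, and \eqref{V} gives
$V_g=2^{-1/2}V^0_g$, as required.

\subsection{}
Let $E$ have one vertex and one loop, let $G=\mathbb Z$, and let
$\varphi\equiv0$. Then $B=C(\mathbb T)$ and every $V_g$ is the identity, so
$\ker\ell=C_0(\mathbb T\setminus\{1\})$. Hence $J=0$ and $\oy=\ty$. This algebra
is noncommutative, since we get a representation by taking $P=1$, $U_g=1$ and
$S$ the unilateral shift. In a CK-representation, on the other hand, $S$ is
unitary and $U_gS=S$, so $U_g=1$ and $\OO_{G,E}\cong C(\mathbb T)$. Thus the
injectivity hypothesis in Corollary~\ref{epalg} cannot be dropped, and it must be
added to \cite[Corollaries~5.5 and~6.2]{BKQ}.

\begin{thebibliography}{99}

\bibitem{AKM}
C.~Antunes, J.~Ko, and R.~Meyer, \emph{The bicategory of groupoid
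correspondences}, arXiv:2111.10869.

\bibitem{BKQ}
E.~B\'edos, S.~Kaliszewski, and J.~Quigg, \emph{On Exel-Pardo algebras},
arXiv:1512.07302. Numbering follows the version dated October 27, 2017.

\bibitem{DKQ}
V.~Deaconu, A.~Kumjian, and J.~Quigg, \emph{Group actions on topological graphs},
Ergodic Theory Dynam. Systems \textbf{32} (2012), 1527--1566.

\bibitem{EKQR}
S.~Echterhoff, S.~Kaliszewski, J.~Quigg, and I.~Raeburn, \emph{Naturality and
induced representations}, Bull. Austral. Math. Soc. \textbf{61} (2000), 415--438.

\bibitem{EP}
R.~Exel and E.~Pardo, \emph{Self-similar graphs, a unified treatment of Katsura
and Nekrashevych $C^*$-algebras}, Adv. Math. \textbf{306} (2017), 1046--1129.

\bibitem{Fol}
G.~B. Folland, \emph{A course in abstract harmonic analysis}, CRC Press, 1995.

\bibitem{Hol}
R.~D. Holkar, \emph{Topological construction of $C^*$-correspondences for
groupoid $C^*$-algebras}, arXiv:1510.07534.

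\bibitem{Hol2}
R.~D. Holkar, \emph{The bicategory of topological correspondences},
arXiv:2002.05881.

\bibitem{Kat}
T.~Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences},
J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Mey}
R.~Meyer, \emph{Groupoid models for relative Cuntz-Pimsner algebras of groupoid
correspondences}, arXiv:2506.19569.

\bibitem{MS}
P.~S. Muhly and B.~Solel, \emph{Tensor algebras over $C^*$-correspondences:
representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158}
(1998), 389--457.

\bibitem{Nek}
V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr., vol.~117,
Amer. Math. Soc., 2005.

\bibitem{Ren}
J.~Renault, \emph{The ideal structure of groupoid crossed product
$C^*$-algebras}, J. Operator Theory \textbf{25} (1991), 3--36.

\end{thebibliography}
\end{document}
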